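# A Finite-Size Guarantee for the Large-System Capacity Formula of Correlated MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the large-system formula for the ergodic rate of a Kronecker-correlated Rayleigh MIMO channel is an achievable rate for every finite array, and that it is less than 3/2 nats below the true ergodic rate. Both statements hold for all antenna numbers, all SNRs and all transmit and receive correlation matrices. The gap refers to the total rate, not to the rate per antenna. When one side is uncorrelated, the constant improves to 1/2, which is optimal. We first derive two identities that the ergodic rate shares with the formula up to a variance term, and obtain achievability from a minimum principle. We then express the ergodic rate through order statistics to bound the gap. As a consequence, a precoder designed with the formula loses less than 3/2 nats. Examples show that both statements fail for non-separable variance profiles.

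## I. Introduction

The ergodic rate of a correlated MIMO channel is an expected log-determinant, and in system design it is commonly replaced by its *deterministic equivalent* (DE). For i.i.d. fading, this large-system formula appears in [1], [2]. For Kronecker correlation, it was derived in [3] by the replica method and in [4] by random matrix theory. In [5], its error was shown to be $O(1/K)$ when the antenna numbers $N$ and $K$ grow proportionally, the SNR is fixed, and the correlation matrices have bounded norms and normalized traces bounded away from zero. The DE has been used to optimize the input covariance in [6], and it was extended to multiple access channels under weaker norm conditions in [7]. Variational formulas for related free-probability determinants were studied recently in [8].

These results do not say what the DE guarantees for a given array. First, they do not determine the sign of the error, so a rate computed from the DE is not known to be achievable. Second, their constants depend on the SNR and on the correlation matrices. The non-asymptotic resolvent estimates of [9] also deteriorate as the SNR grows. Finite-size analysis has instead relied on exact determinantal expressions [10] or on a permanent upper bound [11], [12], and those works give no uniform comparison with the DE.

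Yet the DE is known from simulations to be accurate for very small arrays [3], [6]. This leaves two questions. Is the DE always achievable? Is its error bounded by an absolute constant? To our knowledge, neither has been answered. In this paper, we answer both affirmatively for the Kronecker model and negatively for general variance profiles. There are three obstacles.

- **No small parameter.** For small arrays or at high SNR, the resolvent of the channel need not concentrate, so its fluctuations cannot be treated as error terms.
- **A covariance of unknown sign.** Gaussian interpolation produces the covariance of two different traces of the resolvent. With correlation on both sides, this is not a variance.
- **Unbounded eigenvalue spread.** Bounds obtained one antenna at a time can lose a constant at each antenna.

We first show that the cross terms of the covariance are determined by first derivatives of the ergodic rate. The remaining terms are variances, and a minimum principle then applies. Next, we write the ergodic rate in terms of a random number of active streams and show that the variance of this number is at most its mean.

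Several ingredients come from earlier work. Gaussian integration by parts was applied to this channel in [5], and resolvent identities from unitary invariance were used in [13]. The use of a first-order equation with a variance remainder to obtain a one-sided bound follows Guerra's sum rules for spin glasses [14]. Lemma 4 extends the SINR distribution of [15] to correlated receive antennas. The auxiliary variables of Section IV are those of Pareto order sampling [16].

*Notations:* Logarithms are natural and $\log^+x=\max(\log x,0)$. The superscript $\dagger$ is the conjugate transpose. The variable $\Gamma_m$ is a sum of $m$ independent unit exponentials. The digamma function is $\psi$, so that $\mathrm E\log\Gamma_m=\psi(m)$, and $\gamma=-\psi(1)$ is Euler's constant.

## II. System Model

### A. Kronecker MIMO Channel

Consider a link with $K$ transmit antennas, $N$ receive antennas and unit-variance Gaussian noise. The receiver knows the channel matrix $\mathbf H$, and the transmitter knows only its distribution.

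**Assumption 1 (Kronecker Rayleigh Fading).** We have $\mathbf H=\mathbf R^{1/2}\mathbf X\mathbf T^{1/2}$, where $\mathbf X\in\mathbb C^{N\times K}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $\mathbf R,\mathbf T$ are deterministic positive semidefinite matrices.

The SNR, the precoder and all normalizations are absorbed in $\mathbf R$ and $\mathbf T$. The ergodic rate is

$$
C(\mathbf R,\mathbf T)=\mathrm E\log\det(\mathbf I+\mathbf H\mathbf H^\dagger). \tag{1}
$$

### B. Deterministic Equivalent

**Definition 1 (DE of the Ergodic Rate).** For $\mathbf R,\mathbf T\neq\mathbf 0$, let $(\delta,\tau)$ be the positive solution of

$$
\delta=\mathrm{Tr}\,\mathbf R(\mathbf I+\tau\mathbf R)^{-1},\qquad
\tau=\mathrm{Tr}\,\mathbf T(\mathbf I+\delta\mathbf T)^{-1}. \tag{2}
$$

The DE is

$$
C^\circ(\mathbf R,\mathbf T)=\log\det(\mathbf I+\tau\mathbf R)+\log\det(\mathbf I+\delta\mathbf T)-\delta\tau. \tag{3}
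$$

If $\mathbf R=\mathbf 0$ or $\mathbf T=\mathbf 0$, we set $C^\circ=0$. The *gap* is $\Delta=C-C^\circ$.

Both $C$ and $C^\circ$ depend only on the eigenvalues of the two matrices. We therefore take $\mathbf R=\mathrm{diag}(r_1,\dots,r_N)$ and $\mathbf T=\mathrm{diag}(t_1,\dots,t_K)$. Both are also unchanged when $\mathbf R$ and $\mathbf T$ are exchanged, or when a zero eigenvalue is deleted.

**Lemma 1 (Properties of the DE).**

1. For $\mathbf R,\mathbf T\ne\mathbf 0$, the system (2) has exactly one positive solution.
2. $C^\circ$ is continuous in $(\mathbf r,\mathbf t)\in[0,\infty)^N\times(0,\infty)^K$ and smooth where $\mathbf r\neq\mathbf 0$. There, its first derivatives can be computed from (3) with $\delta$ and $\tau$ held fixed.
3. For $\mathbf R,\mathbf T\ne\mathbf 0$ and every $y>0$,

$$
\log\det(\mathbf I+y\mathbf R)+\log\det(\mathbf I+\delta\mathbf T)-\delta y\le C^\circ. \tag{4}
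$$

These facts are standard, and Appendix A contains a short proof.

## III. Achievability of the Deterministic Equivalent

> **Challenge 1 (Sign of the Gap).** Determine the sign of $\Delta$ without any concentration estimate for the resolvent.

In this section, all $r_i$ and $t_j$ are positive unless stated otherwise. We use the variables $b_j=1/t_j$ and write

$$
\mathbf B=\mathrm{diag}(b_1,\dots,b_K),\qquad \mathbf Y=\mathbf R^{1/2}\mathbf X,\qquad \mathbf G=(\mathbf B+\mathbf Y^\dagger\mathbf Y)^{-1},\qquad g_j=\frac1{b_j+\delta}.
$$

Adding $\sum_j\log b_j$ to both $C$ and $C^\circ$ gives $\Delta=F-F^\circ$, where

$$
F=\mathrm E\log\det(\mathbf B+\mathbf Y^\dagger\mathbf Y),\qquad
F^\circ=\sum_i\log(1+\tau r_i)+\sum_j\log(b_j+\delta)-\delta\tau .
$$

By Lemma 1,

$$
\Delta_j\triangleq\frac{\partial\Delta}{\partial b_j}=\mathrm E\,G_{jj}-g_j. \tag{5}
$$

Let $\mathcal D=\sum_{i}\partial/\partial r_i$. This is the derivative in the direction that adds a multiple of the identity to $\mathbf R$.

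### A. Identities for the Gap

**Lemma 2 (Derivative and Rotation Identities).** We have

$$
\mathcal D\Delta=(N-K)\sum_j\Delta_j+\sum_{j,l}b_j\big(\mathrm E[G_{jj}G_{ll}]-g_jg_l\big). \tag{6}
$$

Moreover, whenever $b_j\neq b_l$,

$$
\mathrm E[G_{jj}G_{ll}]-g_jg_l=\frac{\Delta_j-\Delta_l}{b_l-b_j}. \tag{7}
$$

The proof is in Appendix B. By (7), the terms of (6) with $b_j\ne b_l$ are first derivatives of the gap. The terms with $b_j=b_l$ group into squares, to which Jensen's inequality applies. This gives the following differential inequality.

**Lemma 3 (Differential Inequality).** Let $N\ge K$ and $\varepsilon>0$. Suppose that at some point $(\mathbf r,\mathbf b)$ we have $\Delta_j=\varepsilon(b_j^{-2}-1)$ for all $j$. Then, at that point,

$$
\mathcal D\Delta\ge-\varepsilon K(N+K).
$$

This is also proved in Appendix B.

### B. The Lower Bound

The hypothesis of Lemma 3 is the first-order condition for minimizing $\Delta+\varepsilon\sum_j(b_j+1/b_j)$ over $\mathbf b$. The lemma therefore prevents the gap from becoming negative when a multiple of the identity is added to $\mathbf R$. Every positive definite $\mathbf R$ is obtained in this way from a singular matrix, which corresponds to a channel with fewer antennas.

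**Theorem 1 (Achievability of the DE).** Under Assumption 1, for all $N$, $K$, $\mathbf R$ and $\mathbf T$,

$$
C(\mathbf R,\mathbf T)\ge C^\circ(\mathbf R,\mathbf T).
$$

The induction is carried out in Appendix C.

**Remark 1.** The theorem needs complex fading. For a real Gaussian scalar channel at SNR $\rho\to\infty$, the expression (1) equals $\log\rho-\gamma-\log2+o(1)$. This is smaller than $C^\circ=\log\rho-1+o(1)$.

## IV. Uniform Accuracy of the Deterministic Equivalent

> **Challenge 2 (Size of the Gap).** Bound $\Delta$ by a constant that does not depend on $N$, $K$, $\mathbf R$ or $\mathbf T$.

We first derive an exact representation of $C$ in which $\mathbf R$ and $\mathbf T$ enter through independent scalar variables. We then compare it with (3).

### A. Order-Statistics Representation of the Ergodic Rate

Let $\mathbf y_0,\mathbf y_1,\dots$ be i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf R)$, so that the columns of $\mathbf H$ are $\sqrt{t_j}\,\mathbf y_j$ for $1\le j\le K$. Let $Z_m$ be the squared distance from $\mathbf y_0$ to the span of $\mathbf y_1,\dots,\mathbf y_m$. It is the zero-forcing gain with $m$ interferers, and $Z_0\ge Z_1\ge\cdots$. For $x>0$, define

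$$
p_j(x)=\frac{t_jx}{1+t_jx}.
$$

The next lemma also allows $t_j=\infty$. In that case $p_j(x)=1$, and the matrix inverse means its monotone limit.

**Lemma 4 (Distribution of the SINR).** Let $\mathcal J$ be a finite set of positive indices, let $t_j\in[0,\infty]$ for $j\in\mathcal J$, and let

$$
q=\mathbf y_0^\dagger\Big(\mathbf I+\sum_{j\in\mathcal J}t_j\mathbf y_j\mathbf y_j^\dagger\Big)^{-1}\mathbf y_0 .
$$

Let $S_{\mathcal J}(x)$ be a sum of independent Bernoulli variables with means $p_j(x)$, $j\in\mathcal J$. Then, for all $x>0$,

$$
\Pr(q>x)=\sum_{m\ge0}\Pr\big(S_{\mathcal J}(x)=m\big)\Pr(Z_m>x).
$$

The proof is in Appendix D. For a fixed threshold, each interferer thus behaves as if it were either absent or infinitely strong. We now return to $0<t_j<\infty$ and couple these choices over all thresholds.

**Definition 2 (Active Streams).** Let $\xi_1,\dots,\xi_K$ be independent of each other and of the vectors $\mathbf y_j$, with $\Pr(\xi_j\le x)=p_j(x)$. Let $\xi_{(1)}<\dots<\xi_{(K)}$ be their order statistics. The index of rank $m$ is *active* if $\xi_{(m)}<Z_{m-1}$. The number of active indices is $\nu$.

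Since $\xi_{(m)}$ increases with $m$ and $Z_{m-1}$ does not, the active indices are those of ranks $1,\dots,\nu$.

**Lemma 5 (Representation of the Ergodic Rate).** We have

$$
C(\mathbf R,\mathbf T)=\sum_{m=1}^K\mathrm E\log^+\frac{Z_{m-1}}{\xi_{(m)}}. \tag{8}
$$

Moreover, with $\mathbf P=\mathbf I-(\mathbf I+\mathbf H^\dagger\mathbf H)^{-1}$,

$$
\mathrm E\,\nu=\mathrm E\,\mathrm{Tr}\,\mathbf P,\qquad
\mathrm E[\nu(\nu-1)]=\mathrm E\big[(\mathrm{Tr}\,\mathbf P)^2-\mathrm{Tr}\,\mathbf P^2\big]. \tag{9}
$$

**Lemma 6 (Fluctuation of the Number of Streams).** $\mathrm{Var}(\nu)\le\mathrm E\,\nu$.

Both lemmas are proved in Appendix D.

### B. The Upper Bound

**Theorem 2 (Uniform Accuracy of the DE).** Under Assumption 1, for all $N$, $K$, $\mathbf R$ and $\mathbf T$,

$$
0\le C(\mathbf R,\mathbf T)-C^\circ(\mathbf R,\mathbf T)<\tfrac32 .
$$

If $\mathbf R$ is a multiple of $\mathbf I_N$, the gap is at most

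$$
c_N\triangleq N\big(\psi(N+1)-\log N\big)<\tfrac12 .
$$

The constant $c_N$ is optimal for every $N$, and $c_N\to1/2$. By symmetry, the gap is at most $c_K$ if $\mathbf T$ is a multiple of $\mathbf I_K$.

The proof is in Appendix E.

**Remark 2.** In the regime of [5], the estimate $O(1/K)$ is eventually smaller than our upper bound. Theorem 2 determines the sign of the error in that regime, and it also holds outside it.

### C. Application to Precoder Design

Let $\mathcal Q$ be a compact set of input covariance matrices, defined for example by a sum-power, per-antenna or rank constraint. For $\mathbf Q\in\mathcal Q$, write $\mathbf T_{\mathbf Q}=\mathbf T^{1/2}\mathbf Q\mathbf T^{1/2}$.

**Corollary 1 (Loss of DE-Based Precoding).** If $\mathbf Q^\circ$ maximizes $C^\circ(\mathbf R,\mathbf T_{\mathbf Q})$ over $\mathcal Q$, then

$$
C^\circ(\mathbf R,\mathbf T_{\mathbf Q^\circ})\le C(\mathbf R,\mathbf T_{\mathbf Q^\circ})\le\max_{\mathbf Q\in\mathcal Q}C(\mathbf R,\mathbf T_{\mathbf Q})<C^\circ(\mathbf R,\mathbf T_{\mathbf Q^\circ})+\tfrac32 .
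$$

If $\mathbf R$ is a multiple of the identity, $3/2$ can be replaced by $1/2$.

The first inequality is Theorem 1 at $\mathbf Q^\circ$. The last is Theorem 2 at a maximizer of $C$, followed by the optimality of $\mathbf Q^\circ$.

**Remark 3 (Multiuser Uplink).** Suppose that independently fading users share a receive correlation matrix and have arbitrary path gains, transmit correlations and fixed input covariances. The sum-rate constraint of each subset of users has the form (1) with a block diagonal $\mathbf T$. Replacing each constraint by its DE therefore gives an achievable region. Each constraint is lowered by less than $3/2$ nats, however many users it involves.

## V. Examples

### A. The Scalar Channel

Let $N=K=1$ with SNR $\rho$, and let $\alpha>0$ solve $\alpha(1+\alpha)=\rho$. Then

$$
C=\int_0^\infty \frac{\rho e^{-x}}{1+\rho x}\,dx,\qquad C^\circ=2\log(1+\alpha)-\frac{\alpha}{1+\alpha}.
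$$

| $\rho$ | $C$ | $C^\circ$ | $\Delta$ |
|---|---|---|---|
| $1$ | 0.596 | 0.580 | 0.016 |
| $10$ | 2.015 | 1.888 | 0.127 |
| $100$ | 4.079 | 3.800 | 0.278 |

As $\rho\to\infty$, the gap tends to $c_1=1-\gamma\approx0.423$.

### B. Non-Separable Variance Profiles

Now let $\mathbf H$ have independent $\mathcal{CN}(0,a_{ij})$ entries. The DE for this model [17] is

$$
C^\circ=-\sum_i\log x_i-\sum_j\log\tilde x_j-\sum_{i,j}a_{ij}x_i\tilde x_j,
$$

where $x_i=(1+\sum_ja_{ij}\tilde x_j)^{-1}$ and $\tilde x_j=(1+\sum_ia_{ij}x_i)^{-1}$ are positive. It reduces to (3) when $a_{ij}=r_it_j$.

**Proposition 1 (Failure without Separability).** Let $N=K\ge2$.

1. If $a_{ii}=\rho$ and all other variances vanish, then $\lim_{\rho\to\infty}\Delta=(1-\gamma)N$.
2. If $a_{ii}=a_{i,i+1}=\rho/2$, with indices modulo $N$, and all other variances vanish, then

$$
\lim_{\rho\to\infty}\Delta\le-(\gamma+\log2-1)N+\pi\sqrt{N/12}.
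$$

The last bound is negative for $N\ge12$.

The elementary proof is in Appendix F. The second profile is the fading soft-handoff cellular model, whose rate was analyzed in [18]. Without separability, the error of the DE can thus have either sign and grow linearly with $N$.

## VI. Conclusion

For Kronecker Rayleigh fading, the large-system formula is an achievable rate at every finite size, and it lies less than $3/2$ nats below the ergodic rate. With correlation on one side only, the optimal constant is $1/2$. Neither guarantee extends to arbitrary variance profiles. We have not determined the optimal constant for two-sided correlation, which lies in $[1/2,3/2]$, and our proofs do not cover Rician fading.

## Appendix

### A. Proof of Lemma 1

Put $\tau(\delta)=\sum_jt_j/(1+\delta t_j)$. The system (2) is equivalent to

$$
\sum_i\frac{r_i}{\delta+r_i\,\delta\tau(\delta)}=1 .
$$

Since $\delta\tau(\delta)$ is increasing, the left side has a negative derivative in $\delta$. It tends to $\infty$ as $\delta\to0$ and to $0$ as $\delta\to\infty$. Hence the solution is unique, and it is smooth in the parameters by the implicit function theorem. Also,

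$$
\delta\le\mathrm{Tr}\,\mathbf R,\qquad \tau\le\mathrm{Tr}\,\mathbf T, \tag{10}
$$

so every term of (3) tends to zero as $\mathbf r\to\mathbf 0$ with $\mathbf t$ bounded.

The equations (2) say that the right side of (3) is stationary in $\tau$ and $\delta$. This gives the rule for derivatives. Finally, $y\mapsto\log\det(\mathbf I+y\mathbf R)-\delta y$ is concave and stationary at $y=\tau$, which gives (4). ∎

### B. Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Let $f(\mathbf Y)=\log\det(\mathbf B+\mathbf Y^\dagger\mathbf Y)$. Its Wirtinger derivatives are

$$
\frac{\partial f}{\partial\bar Y_{ij}}=(\mathbf Y\mathbf G)_{ij},\qquad
\frac{\partial^2f}{\partial Y_{ij}\,\partial\bar Y_{ij}}=\big(1-(\mathbf Y\mathbf G\mathbf Y^\dagger)_{ii}\big)G_{jj}.
$$

They are bounded because $\mathbf B\succ\mathbf 0$. The entries $Y_{ij}$ are independent $\mathcal{CN}(0,r_i)$, so Gaussian integration by parts gives

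$$
\frac{\partial F}{\partial r_i}=\sum_j\mathrm E\,\frac{\partial^2f}{\partial Y_{ij}\,\partial\bar Y_{ij}}.
$$

We sum over $i$ and use $\mathrm{Tr}(\mathbf Y\mathbf G\mathbf Y^\dagger)=K-\mathrm{Tr}(\mathbf B\mathbf G)$ to obtain

$$
\mathcal DF=\mathrm E\Big[\Big(N-K+\sum_jb_jG_{jj}\Big)\sum_lG_{ll}\Big]. \tag{11}
$$

By (2), we have $\tau=\sum_lg_l$ and

$$
\sum_i\frac{\tau r_i}{1+\tau r_i}=\delta\tau=K-\sum_jb_jg_j .
$$

Hence Lemma 1 gives

$$
\mathcal DF^\circ=\sum_i\frac{\tau}{1+\tau r_i}=\Big(N-K+\sum_jb_jg_j\Big)\sum_lg_l. \tag{12}
$$

Subtracting (12) from (11) and using (5) proves (6).

Next, the law of $\mathbf W=\mathbf Y^\dagger\mathbf Y$ is invariant under unitary conjugation. For a skew-Hermitian $\mathbf A$, the matrix $\mathrm E(\mathbf B+e^{\theta\mathbf A}\mathbf We^{-\theta\mathbf A})^{-1}$ is therefore constant in $\theta\in\mathbb R$. Differentiation at $\theta=0$ gives

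$$
\mathrm E\big[\mathbf G(\mathbf A\mathbf W-\mathbf W\mathbf A)\mathbf G\big]=\mathbf 0 .
$$

This identity is complex linear in $\mathbf A$, so it holds for every complex matrix $\mathbf A$. Substituting $\mathbf W=\mathbf G^{-1}-\mathbf B$ yields

$$
\mathrm E[\mathbf G\mathbf A-\mathbf A\mathbf G]=\mathrm E\big[\mathbf G(\mathbf A\mathbf B-\mathbf B\mathbf A)\mathbf G\big].
$$

Take $\mathbf A=\mathbf e_j\mathbf e_l^\dagger$, where $\mathbf e_j$ is the $j$-th coordinate vector. The $(j,l)$ entry then reads

$$
\mathrm E\,G_{jj}-\mathrm E\,G_{ll}=(b_l-b_j)\,\mathrm E[G_{jj}G_{ll}].
$$

The definition of $g_j$ gives $g_j-g_l=(b_l-b_j)g_jg_l$. The difference of these two identities is (7). ∎

*Proof of Lemma 3.* We bound the terms of (6). Since $\Delta_j\ge-\varepsilon$ and $N\ge K$, the first term is at least $-\varepsilon K(N-K)$.

The function $b\mapsto b^{-2}-1$ is decreasing. By (7), every term with $b_j\neq b_l$ is therefore nonnegative.

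For the remaining terms, partition the indices into classes on which $b_j$ is constant. On a class $\mathcal J$ of size $n$, write $b$, $g$ and $d$ for the common values of $b_j$, $g_j$ and $\Delta_j$. By Jensen's inequality and (5), the class contributes

$$
b\Big(\mathrm E\Big[\Big(\sum_{j\in\mathcal J}G_{jj}\Big)^2\Big]-n^2g^2\Big)\ge bn^2\big((g+d)^2-g^2\big)\ge2n^2\,bg\,d\ge-2\varepsilon n^2 .
$$

The last step uses $0<bg\le1$ and $d\ge-\varepsilon$. The squares of the class sizes sum to at most $K^2$. Thus

$$
\mathcal D\Delta\ge-\varepsilon K(N-K)-2\varepsilon K^2=-\varepsilon K(N+K).\qquad∎
$$

### C. Proof of Theorem 1

We use induction on $N+K$. The gap is zero when either matrix is zero or empty. A zero eigenvalue can be deleted, and then the induction hypothesis applies. By symmetry, we may therefore assume that $N\ge K\ge1$ and that all eigenvalues are positive.

Fix $\mathbf r$ and let $r_*=\min_ir_i$. For $\sigma\in[0,r_*]$ and $\mathbf b\in(0,\infty)^K$, let $u(\sigma,\mathbf b)$ be the gap for the receive eigenvalues $r_i-r_*+\sigma$ and the transmit eigenvalues $1/b_j$. The function $u$ is continuous. It is differentiable for $\sigma>0$, where $\partial u/\partial\sigma=\mathcal D\Delta$. At $\sigma=0$ a receive eigenvalue vanishes, so the induction hypothesis gives $u(0,\mathbf b)\ge0$ for all $\mathbf b$.

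Suppose that $u$ takes a negative value. Then, for a sufficiently small $\varepsilon>0$, so does

$$
\Psi(\sigma,\mathbf b)=u(\sigma,\mathbf b)+\varepsilon\sum_j\Big(b_j+\frac1{b_j}\Big)+\varepsilon\big(K(N+K)+1\big)\sigma .
$$

From $C\ge0$, (3) and (10), we have, uniformly in $\sigma$,

$$
u(\sigma,\mathbf b)\ge-(N+K)\log\Big(1+\Big(\sum_ir_i\Big)\sum_j\frac1{b_j}\Big).
$$

Hence $\Psi\to\infty$ as $\sum_j(b_j+1/b_j)\to\infty$, and $\Psi$ attains a negative minimum at some point $(\sigma,\mathbf b)$. Since $\Psi(0,\cdot)>0$, this point has $\sigma>0$. It follows that $\partial\Psi/\partial\sigma\le0$ there, also in the case $\sigma=r_*$.

At the same point, $\partial\Psi/\partial b_j=0$ for every $j$, which means $\Delta_j=\varepsilon(b_j^{-2}-1)$. Lemma 3 then gives

$$
\frac{\partial\Psi}{\partial\sigma}=\mathcal D\Delta+\varepsilon\big(K(N+K)+1\big)\ge\varepsilon>0,
$$

a contradiction. Therefore $u\ge0$, and the case $\sigma=r_*$ is the theorem. ∎

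### D. Proofs of Lemmas 4, 5 and 6

We use one observation twice. Let $\mathbf y,\mathbf y'$ be i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf R)$, let $\mathbf A\succeq\mathbf 0$ be fixed, and put

$$
\mathbf M=[\mathbf y,\mathbf y']^\dagger\mathbf A[\mathbf y,\mathbf y']=\begin{pmatrix}v&z\\ \bar z&w\end{pmatrix}. \tag{13}
$$

The law of $\mathbf M$ is invariant under conjugation by $2\times2$ unitary matrices. The squared modulus of one coordinate of a uniform unit vector in $\mathbb C^2$ is uniform on $[0,1]$. So, given the eigenvalues $\lambda_1\ge\lambda_2$ of $\mathbf M$, the entry $v$ is uniform on $[\lambda_2,\lambda_1]$, and $w=\lambda_1+\lambda_2-v$. We write $D=\lambda_1\lambda_2$.

*Proof of Lemma 4.* Fix $j\in\mathcal J$ and let $q(t)$ be the value of $q$ when $t_j=t$. We claim that for $0<t<\infty$,

$$
\Pr\big(q(t)>x\big)=\frac{1}{1+tx}\Pr\big(q(0)>x\big)+\frac{tx}{1+tx}\Pr\big(q(\infty)>x\big). \tag{14}
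$$

Condition on the other interferers, and apply (13) to $(\mathbf y_0,\mathbf y_j)$ with

$$
\mathbf A=\Big(\mathbf I+\sum_{l\in\mathcal J\setminus\{j\}}t_l\mathbf y_l\mathbf y_l^\dagger\Big)^{-1}.
$$

Condition also on $\lambda_1$ and $\lambda_2$. The Sherman–Morrison formula gives

$$
q(t)=v-\frac{t|z|^2}{1+tw}=\frac{v+tD}{1+tw}.
$$

If $\lambda_1=\lambda_2$, then $q(t)=\lambda_1$ for all $t$ and (14) is trivial.

Otherwise $w>0$ almost surely and $q(\infty)=D/w$. For finite $t$, the value $q(t)$ increases from $\lambda_2$ to $\lambda_1$ as $v$ does. All three conditional probabilities in (14) equal $1$ if $x\le\lambda_2$, and they equal $0$ if $x\ge\lambda_1$.

For $\lambda_2<x<\lambda_1$, put $x'=\lambda_1+\lambda_2-D/x$, which lies in $[\lambda_2,\lambda_1]$. The events $q(0)>x$, $q(\infty)>x$ and $q(t)>x$ are, respectively,

$$
v>x,\qquad v>x',\qquad v>\frac{1}{1+tx}\,x+\frac{tx}{1+tx}\,x'.
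$$

Since $v$ is uniform on $[\lambda_2,\lambda_1]$, this proves (14).

Now apply (14) to each interferer in turn. Each $t_j$ is replaced, independently, by $\infty$ with probability $p_j(x)$ and by $0$ otherwise. With $m$ infinite gains and all other gains zero, $q$ has the law of $Z_m$. ∎

*Proof of Lemma 5.* Let $q_j=\mathbf y_j^\dagger(\mathbf I+\sum_{l\ne j}t_l\mathbf y_l\mathbf y_l^\dagger)^{-1}\mathbf y_j$. A Schur complement gives $P_{jj}=p_j(q_j)$.

Given $\xi_j=x$, the number of indices ranked before $j$ has the law of $S_{\mathcal J}(x)$ with $\mathcal J=\{1,\dots,K\}\setminus\{j\}$. Lemma 4 therefore gives

$$
\Pr(j\text{ is active})=\int_0^\infty\Pr(q_j>x)\,dp_j(x)=\mathrm E\,p_j(q_j)=\mathrm E\,P_{jj}.
$$

Summing over $j$ proves the first identity in (9).

Replacing $\mathbf T$ by $a\mathbf T$ replaces each $\xi_j$ by $\xi_j/a$. Also, $a\,\frac{d}{da}C(\mathbf R,a\mathbf T)$ is the value of $\mathrm E\,\mathrm{Tr}\,\mathbf P$ for the pair $(\mathbf R,a\mathbf T)$. Hence

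$$
a\,\frac{d}{da}C(\mathbf R,a\mathbf T)=\sum_{m=1}^K\Pr\big(\xi_{(m)}<aZ_{m-1}\big).
$$

Integration against $da/a$ over $(0,1]$ gives (8).

For the second identity in (9), fix $j\neq l$ and apply (13) to $(\mathbf y_j,\mathbf y_l)$ with $\mathbf A=(\mathbf I+\sum_{k\ne j,l}t_k\mathbf y_k\mathbf y_k^\dagger)^{-1}$. Let $q'$ be the value of $q_j$ when $t_l=\infty$. Then almost surely $q'=D/w$, read as $0$ when $D=0$.

Both $j$ and $l$ are active exactly when the later of the two is active. The distribution function of $\max(\xi_j,\xi_l)$ is $p_jp_l$. Given that this maximum equals $x$, the number of indices ranked before it has the law of $1+S_{\mathcal J}(x)$, now with $\mathcal J=\{1,\dots,K\}\setminus\{j,l\}$. Lemma 4 with $t_l=\infty$ gives

$$
\Pr(j,l\text{ are active})=\int_0^\infty\Pr(q'>x)\,d(p_jp_l)(x)=\mathrm E\big[p_j(q')p_l(q')\big]. \tag{15}
$$

Here $p_j$ and $p_l$ keep their original finite gains.

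On the other hand, let $\mathbf T_2=\mathrm{diag}(t_j,t_l)$. By a Schur complement, the $\{j,l\}$ block of $(\mathbf I+\mathbf H^\dagger\mathbf H)^{-1}$ is $(\mathbf I+\mathbf T_2^{1/2}\mathbf M\mathbf T_2^{1/2})^{-1}$. Consequently,

$$
P_{jj}P_{ll}-|P_{jl}|^2=\frac{t_jt_lD}{1+t_jv+t_lw+t_jt_lD}. \tag{16}
$$

We show that (16) and $p_j(q')p_l(q')$ have the same mean given $\lambda_1,\lambda_2$. Both vanish if $D=0$. If $D>0$, then

$$
p_j(q')p_l(q')=\frac{t_jt_lD^2}{(w+t_jD)(w+t_lD)}. \tag{17}
$$

Let $L(\beta,\beta')=(\beta-\beta')/\log(\beta/\beta')$ be the logarithmic mean, with $L(\beta,\beta)=\beta$. For positive affine functions $f,h$ on $[0,1]$, integrating the derivative of $\log(f/h)$ gives

$$
\int_0^1\frac{d\theta}{f(\theta)h(\theta)}=\frac1{L\big(f(0)h(1),\,f(1)h(0)\big)}. \tag{18}
$$

The case of proportional $f$ and $h$ follows by continuity. Put

$$
\beta=(1+t_j\lambda_1)(1+t_l\lambda_2),\qquad\beta'=(1+t_j\lambda_2)(1+t_l\lambda_1).
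$$

The denominator of (16) is affine in $v$, with endpoint values $\beta$ and $\beta'$. For the two factors in the denominator of (17), the products in (18) are $D\beta$ and $D\beta'$. Both conditional means therefore equal $t_jt_lD/L(\beta,\beta')$.

Summing (15) over ordered pairs $j\ne l$ now gives the second identity in (9). ∎

*Proof of Lemma 6.* By (9),

$$
\mathrm{Var}(\nu)=\mathrm E\,\nu+\mathrm{Var}(\mathrm{Tr}\,\mathbf P)-\mathrm E\,\mathrm{Tr}\,\mathbf P^2. \tag{19}
$$

We use the Efron–Stein inequality [19, Theorem 3.1]. It states that if $f$ is a square-integrable function of independent variables, and each $f_j$ is a square-integrable function of all of them except the $j$-th, then $\mathrm{Var}(f)\le\sum_j\mathrm E(f-f_j)^2$.

Take $f=\mathrm{Tr}\,\mathbf P=N-\mathrm{Tr}(\mathbf I+\mathbf H\mathbf H^\dagger)^{-1}$ and $f_j=N-\mathrm{Tr}\,\mathbf A_j$, where $\mathbf A_j=(\mathbf I+\sum_{l\ne j}t_l\mathbf y_l\mathbf y_l^\dagger)^{-1}$. Since $\mathbf A_j^2\preceq\mathbf A_j$, the Sherman–Morrison formula gives

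$$
0\le f-f_j=\frac{t_j\mathbf y_j^\dagger\mathbf A_j^2\mathbf y_j}{1+t_j\mathbf y_j^\dagger\mathbf A_j\mathbf y_j}\le p_j(q_j)=P_{jj}.
$$

Hence $\mathrm{Var}(\mathrm{Tr}\,\mathbf P)\le\sum_j\mathrm E\,P_{jj}^2\le\mathrm E\,\mathrm{Tr}\,\mathbf P^2$, and (19) proves the lemma. ∎

### E. Proof of Theorem 2

The lower bound is Theorem 1. For the upper bounds, we may assume $\mathbf R\ne\mathbf 0$ and $t_j>0$ for all $j$. The function $\psi$ is increasing and concave, and it satisfies

$$
\psi(x+1)=\psi(x)+\frac1x,\qquad \psi(x+1)<\log x+\frac1{2x},\qquad \sum_{m=1}^k\psi(m)=k\psi(k+1)-k. \tag{20}
$$

Let the variables $\Gamma_m$ be independent of all the $\xi_j$ and $Z_m$. We need two estimates. The first is

$$
\sum_{m=1}^K\mathrm E\log^+\frac{\delta}{\xi_{(m)}}=\sum_j\int_0^\delta p_j(x)\,\frac{dx}{x}=\log\det(\mathbf I+\delta\mathbf T). \tag{21}
$$

The second is that, for every $y>0$,

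$$
\sum_{m\ge1}\mathrm E\log^+\frac{yZ_{m-1}}{\Gamma_m}\le\log\det(\mathbf I+y\mathbf R). \tag{22}
$$

To prove (22), apply (8) with the transmit matrix $(y/n)\mathbf I_n$. By Jensen's inequality, $C(\mathbf R,(y/n)\mathbf I_n)\le\log\det(\mathbf I+y\mathbf R)$. For this matrix, the number of $\xi_j$ below $x$ is binomial and converges to a Poisson variable of mean $xy$ as $n\to\infty$. So $\xi_{(m)}$ converges in law to $\Gamma_m/y$, and Fatou's lemma gives (22).

*General correlation.* Let $s=\mathrm E\,\nu>0$ and $y=s/\delta$. The $m$-th term of (8) is positive exactly on the event $\{\nu\ge m\}$, where

$$
\log\frac{Z_{m-1}}{\xi_{(m)}}=\log\frac{\delta}{\xi_{(m)}}+\log\frac{yZ_{m-1}}{\Gamma_m}+\log\frac{\Gamma_m}{s}.
$$

We take expectations on this event and sum over $m$. The first two terms are bounded by (21) and (22). Since $\Gamma_m$ is independent of $\nu$, the third term contributes

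$$
\mathrm E\sum_{m=1}^{\nu}\psi(m)-s\log s=\mathrm E[\nu\psi(\nu+1)]-s-s\log s .
$$

Using $s=\delta y$ and (4), we obtain

$$
C\le C^\circ+\mathrm E[\nu\psi(\nu+1)]-s\log s .
$$

Apply Jensen's inequality to $\psi$ under the law of $\nu$ weighted by $\nu/s$. Together with Lemma 6, this gives

$$
\mathrm E[\nu\psi(\nu+1)]\le s\,\psi\Big(1+\frac{\mathrm E\,\nu^2}{s}\Big)\le s\,\psi(s+2).
$$

By (20),

$$
\Delta\le s\big(\psi(s+1)-\log s\big)+\frac{s}{s+1}<\frac32 .
$$

*One-sided correlation.* Moving a positive scalar from $\mathbf R$ to $\mathbf T$ changes neither $C$ nor $C^\circ$, so let $\mathbf R=\mathbf I_N$. Then $\delta=N/(1+\tau)$ and

$$
C^\circ=\log\det(\mathbf I+\delta\mathbf T)+N\log\frac N\delta-N+\delta. \tag{23}
$$

For $m\le N$, the variable $Z_{m-1}$ has the law of $\Gamma_{N-m+1}$, and for $m>N$ it vanishes. By (8), (21) and the inequality $\log^+(xx')\le\log^+x+\log^+x'$,

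$$
C\le\log\det(\mathbf I+\delta\mathbf T)+\sum_{k=1}^N\mathrm E\log^+\frac{\Gamma_k}{\delta}.
$$

Write $\log^+(\Gamma_k/\delta)=\log(\Gamma_k/\delta)+\log^+(\delta/\Gamma_k)$. The densities of $\Gamma_1,\Gamma_2,\dots$ sum to $1$ on $(0,\infty)$, so

$$
\sum_{k=1}^N\mathrm E\log^+\frac{\delta}{\Gamma_k}\le\int_0^\delta\log\frac\delta x\,dx=\delta .
$$

By (20), it follows that

$$
C\le\log\det(\mathbf I+\delta\mathbf T)+N\psi(N+1)-N-N\log\delta+\delta .
$$

Subtracting (23) gives $\Delta\le c_N$, and $c_N<1/2$ by (20).

*Optimality of $c_N$.* Take $\mathbf R=\mathbf I_N$ and $\mathbf T=\rho\mathbf I_N$, and let $\rho\to\infty$. By monotone convergence,

$$
C-N\log\rho\to\mathrm E\log|\det\mathbf X|^2=\sum_{k=1}^N\psi(k)=N\psi(N+1)-N .
$$

In this case (2) reads $\delta(1+\delta\rho)=N$, so $\delta\to0$ and $\delta\rho\to\infty$. By (23), $C^\circ-N\log\rho\to N\log N-N$. Hence $\Delta\to c_N$. Finally, $\psi(N+1)=\log N+1/(2N)+O(N^{-2})$ gives $c_N\to1/2$. ∎

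### F. Proof of Proposition 1

In both profiles, every row sum and every column sum equals $\rho$. The fixed point is therefore $x_i=\tilde x_j=1/(1+\alpha)$, where $\alpha(1+\alpha)=\rho$. Hence, as $\rho\to\infty$,

$$
C^\circ=N\Big(2\log(1+\alpha)-\frac{\alpha}{1+\alpha}\Big)=N\log\rho-N+o(1).
$$

Let $\mathbf H_1$ be the channel at $\rho=1$. Monotone convergence gives

$$
\lim_{\rho\to\infty}\Delta=N+\mathrm E\log|\det\mathbf H_1|^2 .
$$

For the diagonal profile, the expectation equals $-\gamma N$.

For the cyclic profile, $\det\mathbf H_1=U+V$, where $U$ and $V$ are independent and each has the law of a product of $N$ independent $\mathcal{CN}(0,1/2)$ variables. Averaging over their uniform relative phase gives

$$
\mathrm E\log|U+V|^2=\mathrm E\max\big(\log|U|^2,\log|V|^2\big).
$$

Each of the two logarithms has mean $-N(\gamma+\log2)$ and variance $N\pi^2/6$. The expected maximum is their common mean plus half the expected absolute difference. By the Cauchy–Schwarz inequality, it is at most

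$$
-N(\gamma+\log2)+\pi\sqrt{N/12}.
$$

Since $\gamma+\log2-1>0.27$, the resulting bound on the gap is negative for $N\ge12$. ∎

## References

[1] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

[2] S. Verdú and S. Shamai, "Spectral efficiency of CDMA with random spreading," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[3] A. L. Moustakas, S. H. Simon, and A. M. Sengupta, "MIMO capacity through correlated channels in the presence of correlated interferers and noise: A (not so) large N analysis," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[4] A. M. Tulino, A. Lozano, and S. Verdú, "Impact of antenna correlation on the capacity of multiantenna channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[5] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

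[6] J. Dumont, W. Hachem, S. Lasaulce, P. Loubaton, and J. Najim, "On the capacity achieving covariance matrix for Rician MIMO channels: An asymptotic approach," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[7] R. Couillet, M. Debbah, and J. W. Silverstein, "A deterministic equivalent for the analysis of correlated MIMO multiple access channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] V. Kargin, "Fuglede–Kadison determinants of shifted matrix semicircles," arXiv:2610.15180, 2026.

[9] A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, "Matrix concentration inequalities and free probability," *Invent. Math.*, vol. 234, 2023.

[10] S. H. Simon, A. L. Moustakas, and L. Marinelli, "Capacity and character expansions: Moment-generating function and other exact results for MIMO correlated channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[11] X. Gao, B. Jiang, X. Li, A. B. Gershman, and M. R. McKay, "Statistical eigenmode transmission over jointly correlated MIMO channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

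[12] L. Gurvits, "A proof of the log-concavity conjecture related to the computation of the ergodic capacity of MIMO channels," arXiv:0911.0696, 2009.

[13] L. Pastur and V. Vasilchuk, "On the law of addition of random matrices," *Commun. Math. Phys.*, vol. 214, 2000.

[14] F. Guerra, "Sum rules for the free energy in the mean field spin glass model," *Fields Inst. Commun.*, vol. 30, 2001.

[15] H. Gao, P. J. Smith, and M. V. Clark, "Theoretical reliability of MMSE linear diversity combining in Rayleigh-fading additive interference channels," *IEEE Trans. Commun.*, vol. 46, 1998.

[16] B. Rosén, "On sampling with probability proportional to size," *J. Statist. Plann. Inference*, vol. 62, 1997.

[17] W. Hachem, P. Loubaton, and J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.*, vol. 17, 2007.

[18] N. Levy, O. Somekh, S. Shamai, and O. Zeitouni, "On certain large random Hermitian Jacobi matrices with applications to wireless communications," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

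[19] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press, 2013.
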